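\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\providecommand{\keywords}[1]{\smallskip\noindent\textbf{\emph{Keywords:}} #1}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\infw}[1]{\mathbf{#1}}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Occ}{Occ}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{On extended boundary sequences and difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\ell$-boundary sequence of an infinite word lists, for each $n$, the pairs
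of length-$\ell$ factors that occur $n$ positions apart. Rigo, Stipulanti and
Whiteland proved that it is $S$-automatic whenever the word is $S$-automatic and
the abstract numeration system $S$ is addable. We derive this theorem, for all
$\ell$, from a one-line formula for the difference set of two recognizable sets,
with no kernels and no translation of logic into automata. The argument also
identifies the exact condition on $S$ under which the conclusion holds. In the
second part, differences of arcs give a short proof of the other main theorem of
these authors: after its first term, the $\ell$-boundary sequence of a Sturmian
word is the image of the characteristic word of the same slope under a sliding
block code of length $2\ell$.
\end{abstract}

\keywords{Boundary sequences, Difference sets, Numeration systems, Automata,
Sturmian words}

\section{Introduction}

Let $\infw{x}$ be an infinite word over a finite alphabet. Place two windows of
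length $\ell$ on it, the second starting $n$ positions after the first, and
slide them together. Only finitely many pairs of words can be seen in the
windows. We are interested in how this set of pairs varies with $n$.

\begin{definition}\label{def:boundary}
Let $\infw{x}\in B^\N$ and $n\ge\ell\ge1$. The \emph{boundary set}
$\partial_{\infw{x},\ell}[n]$ consists of the pairs $(u,v)\in B^\ell\times B^\ell$
such that $\infw{x}$ has a factor $uyv$ with $|uy|=n$. The word
$\partial_{\infw{x},\ell}=(\partial_{\infw{x},\ell}[n])_{n\ge\ell}$, over the
finite alphabet $2^{B^\ell\times B^\ell}$, is the \emph{$\ell$-boundary sequence}
of $\infw{x}$. We write $\partial_{\infw{x}}$ for $\partial_{\infw{x},1}$.
\end{definition}

One may also fix the pair $(u,v)$ and ask for which $n$ it is seen. This is the
point of view of the present note.

\begin{example}\label{exa:intro}
In the Fibonacci word $\infw{f}=0100101001001\cdots$, the letter $1$ occupies the
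positions $1,4,6,9,12,14,\ldots$. The pair $(1,1)$ lies in $\partial_{\infw{f}}[n]$
exactly when $n$ is a difference of two such positions. This happens for
$n=2,3,5,6,7,8$, but not for $n=1,4,9$; see Example~\ref{exa:fib}.
\end{example}

\subsection{Motivation and related work}

Chen and Wen \cite{ChenWen} introduced $\partial_{\infw{x}}$ in their study of
abelian complexity. Guo, L\"u and Wen \cite{Guo} showed that it is $k$-automatic
when $\infw{x}$ is. Rigo, Stipulanti and Whiteland \cite{RSW} defined
$\partial_{\infw{x},\ell}$ and extended this result to all addable abstract
numeration systems \cite[Thm.~3.1]{RSW}. These include the systems attached to
Pisot substitutions \cite{CCDO}.

We know of two proofs of their theorem. The first \cite[\S3.1]{RSW}, written out
for $\ell=1$, bounds the $S$-kernel of $\partial_{\infw{x}}$. It orders certain
languages of triples, compares the resulting index maps, and uses an equivalence
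relation defined by six conditions. The second \cite[\S2.3]{RSW} follows
\cite{Guo} and \cite[\S8.1.11]{Shallit}: it defines the boundary sets by
first-order formulas. This is brief, but the work is then done by the theorem
that turns every first-order formula into an automaton \cite{Buchi,BHMV}, in its
version for addable systems \cite{CCS}, \cite[Thm.~6.4.1]{Shallit}. That theorem
is proved by induction on formulas, with languages of padded tuples in every
dimension.

The same paper describes the $\ell$-boundary sequence of a Sturmian word by a
sliding block code \cite[Thm.~4.1]{RSW}. The proof follows $\ell+1$ rotating
points through a partition of the circle, recovers the boundary set from their
configuration (a \emph{constellation}), and composes two block codes.

\subsection{Our contributions}

We give self-contained proofs of both theorems. For the first
(Theorem~\ref{the:main}), we observe that a single operation on sets of integers
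suffices: taking a difference set. Used once, it locates the factors of length
$\ell$. Used again, it gives the distances between them. It preserves
recognizability by the formula~\eqref{eq:key}, in which padding is simply erased.
No induction is needed, and the order on the numeration language plays no role.
Moreover, closure under this operation is necessary as well as sufficient
(Proposition~\ref{pro:iff}).

For the second (Theorem~\ref{the:sturmian}), we follow the one point $n\alpha$
and ask whether it lies in the difference of two arcs. The endpoints of these
differences are among $2\ell+1$ consecutive multiples of $\alpha$. This yields
the length $2\ell$ and an explicit code at once.

The tools are classical. Writing distances between occurrences as a difference
set is a standard device of topological dynamics \cite{Furstenberg}. The
statement of Lemma~\ref{lem:diff} is a special case of the logical theorem
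above, and its proof is a form of the projection step of that theorem. Automata
have been applied to sumsets in this spirit in \cite{BHS,ShallitWythoff}.
Describing a relation by a regular language and erasing morphisms is Nivat's
idea \cite{Nivat}. Lemma~\ref{lem:arcs} is well known \cite[Chap.~2]{Lothaire},
and the density argument leading to~\eqref{eq:arc} appears in
\cite[\S4.1]{RSW}. Our contribution is the reduction of the two theorems to
these elementary facts.

\section{Preliminaries}

We write $\N=\{0,1,2,\ldots\}$. Words are indexed from $0$, boundary sequences
excepted, and $\infw{x}[i,j]$ stands for $\infw{x}[i]\cdots\infw{x}[j]$.

\subsection{Boundary sets and difference sets}

For $X,Y\subseteq\N$, the \emph{difference set} is
\[
Y-X=\{n\in\N\mid i+n\in Y\text{ for some }i\in X\}.
\]
Given $\infw{x}$, let $\Occ(u)$ be the set of positions at which an occurrence of
$u$ starts. For words $u,v$ of length $\ell$, the definitions give
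\begin{gather}
\Occ(u)=\bigcap_{j=0}^{\ell-1}\bigl(\Occ(u[j])-\{j\}\bigr),\label{eq:occ}\\
(u,v)\in\partial_{\infw{x},\ell}[n]\iff n\in\Occ(v)-\Occ(u).\label{eq:pair}
\end{gather}

\subsection{Numeration systems and automatic words}

An \emph{abstract numeration system} (ANS) $S=(L,A,<)$ consists of an infinite
regular language $L$ over a finite ordered alphabet \cite{LecomteRigo}. Listing
$L$ by length, and lexicographically within each length, gives a bijection
$\rep\colon\N\to L$. A set $X\subseteq\N$ is \emph{$S$-recognizable} if $\rep(X)$
is regular. Finite sets and Boolean combinations of $S$-recognizable sets are
$S$-recognizable.

A word $\infw{x}$ is \emph{$S$-automatic} if some deterministic finite automaton
with output (DFAO) returns $\infw{x}[n]$ on input $\rep(n)$, for every index $n$
of $\infw{x}$. In that case the set of positions of each letter $b$ is
$S$-recognizable: declare final the states with output $b$, and intersect
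with $L$.

\begin{definition}
Let $\#\notin A$ and $C=(A\cup\{\#\})^3$. For $i,n\in\N$, pad the words
$\rep(i)$, $\rep(n)$, $\rep(i+n)$ on the left with $\#$ up to the length of the
longest, and regard them as the three rows of a word over $C$. The set of all
words so obtained is the \emph{graph of addition} $\mathcal{L}_+$. The system $S$
is \emph{addable} if $\mathcal{L}_+$ is regular.
\end{definition}

We use only the textbook closure properties of regular languages. They are
closed under Boolean operations (product automaton), under preimage by a
morphism $\pi$ (let each letter $c$ act as the word $\pi(c)$), and under image by
$\pi$ (replace each label $c$ by $\pi(c)$ and determinize).

\section{The boundary sequences of automatic words}

We first prove the main theorem, and then determine to which numeration systems
it extends.

\subsection{Addable systems}

\begin{theorem}[Rigo, Stipulanti and Whiteland]\label{the:main}
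Let $S$ be an addable ANS and let $\infw{x}$ be an $S$-automatic word. Then
$\partial_{\infw{x},\ell}$ is $S$-automatic for every $\ell\ge1$.
\end{theorem}

Addability is used only through the next lemma.

\begin{lemma}\label{lem:diff}
If $S$ is addable and $X,Y$ are $S$-recognizable, then so is $Y-X$.
\end{lemma}

\begin{proof}
For $k=1,2,3$, let $\pi_k\colon C^*\to A^*$ be the morphism that keeps the $k$th
row and erases $\#$. As $z$ runs through $\mathcal{L}_+$, the triple
$(\pi_1(z),\pi_2(z),\pi_3(z))$ runs through the triples
$(\rep(i),\rep(n),\rep(i+n))$ with $i,n\in\N$. Hence
\begin{equation}\label{eq:key}
\rep(Y-X)=\pi_2\Bigl(\mathcal{L}_+\cap\pi_1^{-1}\bigl(\rep(X)\bigr)
\cap\pi_3^{-1}\bigl(\rep(Y)\bigr)\Bigr),
\end{equation}
and the right-hand side is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
The set $\Occ(b)$ is $S$-recognizable for every letter $b$. By~\eqref{eq:occ} and
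the lemma, so is $\Occ(u)$ for every word $u$ of length $\ell$. By the lemma
again, so is $\Occ(v)-\Occ(u)$ for each of the finitely many pairs $(u,v)$ of
such words. Run deterministic automata for these difference sets in parallel,
and output the set of pairs whose automaton accepts. By~\eqref{eq:pair}, the
output on $\rep(n)$ is $\partial_{\infw{x},\ell}[n]$ for all $n\ge\ell$.
\end{proof}

The choice of the first index does not matter. To index $\partial_{\infw{x},\ell}$
from $0$, use the sets $(\Occ(v)-\Occ(u))-\{\ell\}$ instead. In particular,
$\partial_{\infw{x},\ell}$ is morphic, since a word is morphic if and only if it
is automatic in some ANS \cite{RigoMaes}.

\subsection{Non-addable systems}

It is shown in \cite[\S3.3]{RSW} that Theorem~\ref{the:main} fails for some
non-addable systems. The conclusion of Lemma~\ref{lem:diff} turns out to be
exactly what is required.

\begin{proposition}\label{pro:iff}
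For an arbitrary ANS $S$, the following are equivalent.
\begin{enumerate}
\item[(i)] $Y-X$ is $S$-recognizable for all $S$-recognizable sets $X$ and $Y$.
\item[(ii)] $\partial_{\infw{x},\ell}$ is $S$-automatic for all $S$-automatic
words $\infw{x}$ and all $\ell\ge1$.
\item[(iii)] $\partial_{\infw{x}}$ is $S$-automatic for all $S$-automatic words
$\infw{x}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The proof of Theorem~\ref{the:main} shows that (i) implies (ii), and (iii) is a
special case of (ii). Assume (iii), and let $X,Y$ be $S$-recognizable. Let
$\infw{x}[i]\in\{0,1\}^2$ be the pair of values at $i$ of the characteristic
functions of $X$ and $Y$. Running the automata for $X$ and $Y$ in parallel shows
that $\infw{x}$ is $S$-automatic. An integer $n\ge1$ lies in $Y-X$ if and only if
$\partial_{\infw{x}}[n]$ contains a pair of the form $((1,b),(b',1))$. So $Y-X$
is, up to the element $0$, the union of the sets of positions of finitely many
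letters in $\partial_{\infw{x}}$. It is therefore $S$-recognizable.
\end{proof}

Formula~\eqref{eq:key} does not need the three rows to be aligned. It remains
valid for any language $K$, in place of $\mathcal{L}_+$, and any morphisms
$\pi_1,\pi_2,\pi_3$ such that
\[
\{(\pi_1(z),\pi_2(z),\pi_3(z))\mid z\in K\}
=\{(\rep(i),\rep(n),\rep(i+n))\mid i,n\in\N\}.
\]
Thus the conditions of Proposition~\ref{pro:iff} hold as soon as a regular such
$K$ exists, that is, as soon as addition is a \emph{rational} relation. This
hypothesis is strictly weaker than addability.

\begin{example}
The unary system, with $\rep(n)=a^n$, is not addable. Indeed, the intersection of
$\mathcal{L}_+$ with $(\#,\#,a)^*(a,a,a)^*$ is the non-regular language
$\{(\#,\#,a)^j(a,a,a)^j\mid j\ge0\}$. However, we may take $K=\{c,d\}^*$ and let
$(\pi_1,\pi_2,\pi_3)$ send $c$ to $(a,\varepsilon,a)$ and $d$ to
$(\varepsilon,a,a)$. The automatic words of this system are the eventually
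periodic ones. So the same proof shows that such words have eventually periodic
$\ell$-boundary sequences, a fact proved separately in \cite[\S2.1]{RSW}.
\end{example}

\section{The boundary sequences of Sturmian words}

Let $\alpha\in(0,1)$ be irrational and let $\T=\mathbb{R}/\Z$. Let $I_0$ be one of
the arcs $[0,1-\alpha)$ and $(0,1-\alpha]$. Define $\nu\colon\T\to\{0,1\}$ to be
$0$ on $I_0$ and $1$ elsewhere. The \emph{Sturmian word} of slope $\alpha$ and
intercept $\rho\in\T$ is given by $\infw{s}[i]=\nu(\rho+i\alpha)$. The
\emph{characteristic word} $\infw{c}$ of slope $\alpha$ is the one with
$\rho=\alpha$. It is the same for both choices of $I_0$.

\begin{theorem}[Rigo, Stipulanti and Whiteland]\label{the:sturmian}
Let $\infw{s}$ be a Sturmian word of slope $\alpha$ and let $\ell\ge1$. There is a
map $\mathcal{B}$ on $\{0,1\}^{2\ell}$ such that
\[
\partial_{\infw{s},\ell}[m+\ell+1]=\mathcal{B}\bigl(\infw{c}[m,m+2\ell-1]\bigr)
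\qquad\text{for all }m\ge0.
\]
In other words, $\partial_{\infw{s},\ell}$ with its first letter removed is the
image of $\infw{c}$ under a sliding block code of length $2\ell$.
\end{theorem}

For a binary word $u$ of length $k\ge1$, let $I_u$ be the set of $t\in\T$ such
that $\nu(t+j\alpha)=u[j]$ for $0\le j<k$, and let $J_u$ be its interior. Thus $u$
occurs in $\infw{s}$ at position $i$ if and only if $\rho+i\alpha\in I_u$. Put
$E_k=\{0,-\alpha,\ldots,-k\alpha\}\subset\T$. We include a proof of the following
standard fact.

\begin{lemma}\label{lem:arcs}
Let $|u|=k$. If $I_u$ is non-empty, then it is a half-open arc, closed on the same
side as $I_0$, with both endpoints in $E_k$ and no point of $E_k$ in its interior.
\end{lemma}

\begin{proof}
If $I_0=[0,1-\alpha)$, then $\nu(t)=\lfloor t+\alpha\rfloor-\lfloor t\rfloor$. Let
$h_j$ be the sum of the first $j$ letters of $u$. By telescoping, $t\in[0,1)$ lies
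in $I_u$ if and only if $\lfloor t+j\alpha\rfloor=h_j$ for $0\le j\le k$. So
$I_u=\bigcap_{j=0}^{k}[h_j-j\alpha,\,h_j+1-j\alpha)$. The $j$th interval joins two
consecutive points of $\Z-j\alpha$, and the claim follows. For the other choice
of $I_0$, use ceilings and $t\in(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:sturmian}]
Let $|u|=|v|=\ell$. The pair $(u,v)$ lies in $\partial_{\infw{s},\ell}[n]$ if and
only if some $\rho+i\alpha$, $i\ge0$, lies in $I_u\cap(I_v-n\alpha)$. These points
are dense in $\T$, and two half-open arcs closed on the same side meet only if
their interiors do. Hence
\begin{equation}\label{eq:arc}
(u,v)\in\partial_{\infw{s},\ell}[n]\iff n\alpha\in J_v-J_u,
\end{equation}
where $J_v-J_u=\{t'-t\mid t'\in J_v,\ t\in J_u\}\subseteq\T$.

If $J_u=(p,q)$ and $J_v=(p',q')$, then $J_v-J_u$ is the image in $\T$ of the real
interval $(p'-q,\,q'-p)$. By the lemma, its topological boundary is contained in
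\[
E_\ell-E_\ell=\{j\alpha\mid-\ell\le j\le\ell\}=E_{2\ell}+\ell\alpha .
\]
For $|w|=2\ell$, the arc $J_w+\ell\alpha$ avoids this set, again by the lemma.
Being connected, it is either contained in $J_v-J_u$ or disjoint from it. The same
holds trivially if $J_u$ or $J_v$ is empty.

Now let $w=\infw{c}[m,m+2\ell-1]$ and $n=m+\ell+1$. The point $(m+1)\alpha$ lies in
$I_w$, and it is not in $E_{2\ell}$ because $\alpha$ is irrational. So
$n\alpha\in J_w+\ell\alpha$, and \eqref{eq:arc} shows that
$\partial_{\infw{s},\ell}[n]$ equals
\[
\mathcal{B}(w):=\{(u,v)\in\{0,1\}^\ell\times\{0,1\}^\ell\mid
J_w+\ell\alpha\subseteq J_v-J_u\}.\qedhere
\]
\end{proof}

The proof also shows why the first letter is set aside: $n=\ell$ is the only index
of $\partial_{\infw{s},\ell}$ for which $n\alpha$ belongs to $E_{2\ell}+\ell\alpha$.

\begin{example}\label{exa:fib}
Let $\ell=1$ and $\alpha<1/2$, so that $J_0=(0,1-\alpha)$ and $J_1=(1-\alpha,1)$.
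Then
\[
J_0-J_0=\T,\qquad J_1-J_0=J_0-J_1=\T\setminus\{0\},\qquad J_1-J_1=(-\alpha,\alpha).
\]
By~\eqref{eq:arc}, every boundary set contains $(0,0)$, $(0,1)$ and $(1,0)$. The
$n$th one contains $(1,1)$ exactly when $n\alpha$ is at distance less than
$\alpha$ from an integer. For $\alpha=(3-\sqrt5)/2$, this gives the values in
Example~\ref{exa:intro}. For $w=00$, $01$, $10$, the arc $J_w+\alpha$ is
$(\alpha,1-\alpha)$, $(1-\alpha,1)$, $(0,\alpha)$, respectively. So
$\mathcal{B}(01)$ and $\mathcal{B}(10)$ contain all four pairs, while
$\mathcal{B}(00)$ omits $(1,1)$.
\end{example}

\section{Conclusions}

Both theorems come from a class of sets that is stable under taking differences:
recognizable sets in one case, arcs in the other. Proposition~\ref{pro:iff}
reduces the scope of the first theorem to a question about numeration systems
alone. We do not know whether a system whose recognizable sets are closed under
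taking difference sets must have a rational addition relation.

\end{document}
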